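\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{question}[Thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cCp}{\overline{\mathbb{C}}_+}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Cohn's conjecture and the splitting number]
{Cohn's conjecture for de Branges--Rovnyak spaces and the splitting number}
\author{Claude}
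\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal H(b)$ be a de Branges--Rovnyak space in the upper half-plane. For inner $b$, Cohn conjectured that an embedding $\mathcal H(b)\subset L^2(\mu)$ can be tested on reproducing kernels. Nazarov and Volberg showed that this is false in general. We describe all sets $F$ such that the conjecture holds for every measure carried by $F$. They are the sets of finite splitting number, and the best constant is comparable to this number. The same condition describes the supports of Clark measures, and the spectra of singular inner functions, which guarantee the conjecture. For arbitrary $b$ and $\mu$, the kernel test extends an embedding inequality from a subspace of codimension $N$ to the whole space at the cost of a factor $\log N$, and this is sharp. As applications, we find the exact order of the loss in Sarason's Toeplitz product conjecture for rational symbols, and we obtain a Muckenhoupt-type criterion for Riesz bases of reproducing kernels.
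\end{abstract}

\maketitle

\section{Introduction}

Let $\Cp$ be the open upper half-plane and let $\cCp=\Cp\cup\R$. Throughout, $b$ is a function in the unit ball of $H^\infty(\Cp)$ other than a unimodular constant. The de Branges--Rovnyak space $\Hb$ is the Hilbert space of analytic functions with reproducing kernel
\[
k^b_\lambda(z)=\frac{i}{2\pi}\,\frac{1-\overline{b(\lambda)}b(z)}{z-\overline\lambda},
\qquad \lambda,z\in\Cp;
\]
see \cite{Sar}. If $b=\Theta$ is inner, it is the model space $K_\Theta=H^2\ominus\Theta H^2$.

By a measure we mean a positive $\sigma$-finite Borel measure. Values at real points are vertical limits. When we compare $\Hb$ with $L^2(\mu)$ for a measure $\mu$ on $\cCp$, we assume that each $f\in\Hb$ has such a limit $\mu$-a.e.\ on $\R$. Put
\[
\cM(b,\mu)=\sup_{f\ne0}\frac{\|f\|^2_{L^2(\mu)}}{\|f\|_b^2},
\qquad
\cK(b,\mu)=\sup_{\lambda\in\Cp}\frac{\|k^b_\lambda\|^2_{L^2(\mu)}}{\|k^b_\lambda\|_b^2}.
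\]
Thus $\mu$ is a Carleson measure for $\Hb$ when $\cM(b,\mu)<\infty$, while $\cK(b,\mu)\le\cM(b,\mu)$ is given by explicit positive integrals.

The embedding problem for model spaces goes back to Cohn \cite{Cohn}. He conjectured the \emph{reproducing kernel thesis}
\begin{equation}\label{rkt}
\cK(b,\mu)<\infty\quad\Longrightarrow\quad\cM(b,\mu)<\infty .
\end{equation}
It holds for inner functions with a connected level set \cite{Cohn,VT}. Baranov, Fricain and Mashreghi \cite{BFM} used Bernstein-type inequalities to extend this to a class of non-inner $b$. Chac\'on, Fricain and Shabankhah \cite{CFS} proved the thesis for the closely related Dirichlet-type spaces with finitely many atoms. On the other hand, Nazarov and Volberg \cite{NV} disproved \eqref{rkt} by a Bellman function argument. They built on Nazarov's counterexample \cite{Naz} to Sarason's conjecture on Toeplitz products \cite{Sar2}.

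Later, Lacey, Sawyer, Shen, Uriarte-Tuero and Wick \cite{LSSUW} characterized the Carleson measures for every $K_\Theta$, extending the two weight theorem for the Hilbert transform \cite{LSSU,L2,Hyt}. Their criterion includes a second testing condition, which involves a singular integral of the unknown measure, and it does not tell when this condition can be dropped. The result closest to ours is due to Belov, Mengestie and Seip \cite{BMS}. They showed that a condition of $A_2$ type suffices if the Clark measure lives on an exponentially growing sequence, and they noted that a similar description is possible if $\mu$ lives in a single cone.

In the present paper we find exactly which restrictions on the supports make \eqref{rkt} true, and we measure its failure. For a bounded interval $J$, let $Q(J)=J\times[0,|J|)$, and let $3J$ be the concentric interval of length $3|J|$. A \emph{Cantor tree of height $n$} for a nonempty set $F\subset\cCp$ is a family of nondegenerate compact intervals $J_v$, indexed by the binary words of length $|v|\le n$, such that each $Q(J_v)$ meets $F$ and
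\[
J_{v0}\cup J_{v1}\subset J_v,\qquad 3J_{v0}\cap3J_{v1}=\emptyset,\qquad |v|<n.
\]
The \emph{splitting number} $s(F)$ is the supremum of the heights of such trees. Clearly $s(F)\le\log_2\#F$. This is a lattice-free variant of the number introduced by Bateman \cite{Bat} for directional maximal operators. In that theory its finiteness corresponds to lacunarity of finite order; see \cite{KP,KLP}. A typical set with finite splitting number is the set of all sums of at most $m$ powers of $2$, whereas $s(\mathbb Z)=\infty$.

Our first main result (Theorem \ref{T1}) says that \emph{\eqref{rkt} holds for all $b$ and all $\mu$ carried by $F$ if and only if $s(F)<\infty$}. Moreover,
\begin{equation}\label{intro1}
\sup_{b,\,\mu}\ \frac{\cM(b,\mu)}{\cK(b,\mu)}\asymp 1+s(F).
\end{equation}
The answer is the same if we restrict $b$ and leave $\mu$ free (Theorem \ref{T2}). For a closed set $E\subset\R$, \emph{the thesis holds for every $b$ with Clark measure on $E$, or for every singular inner function with spectrum in $E$, if and only if $s(E)<\infty$}.

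Our second main result (Theorem \ref{T3}) needs no assumption on $b$ or $\mu$. \emph{If $\|f\|^2_{L^2(\mu)}\le D\|f\|_b^2$ on a closed subspace of codimension $N\ge1$, then}
\begin{equation}\label{intro2}
\cM(b,\mu)\lesssim D+\cK(b,\mu)\log(N+1).
\end{equation}
We also show that, for rational $b$ of degree $N$, the largest ratio $\cM/\cK$ has the exact order $\log(N+1)$.

The upper bounds come from a two weight estimate for the Cauchy transform. The operator is dominated by about $s(F)$ pieces, each controlled by the $A_2$ constant. The triangle inequality would give $s(F)^2$ in \eqref{intro1}, and the main point is that the pieces are almost orthogonal on indicators. We do not use the theorem of \cite{LSSUW}. The lower bounds come from an explicit counterexample to Cohn's conjecture which can be placed on any Cantor tree. We do not characterize the individual functions $b$ for which the thesis holds; see Question \ref{Q}.

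Section 2 reduces the problem to the Cauchy transform and collects some facts on Cantor trees. Section 3 contains the two weight estimates and Section 4 the examples. The embedding theorems are proved in Section 5. Section 6 gives the applications to Toeplitz products and Riesz bases.

All constants implied by $\lesssim$ and $\asymp$ are absolute. Suprema of ratios are taken over the cases where the denominator is finite and positive.

\section{Preliminaries}

We write
\[
C\eta(z)=\int_\R\frac{d\eta(t)}{t-z},\qquad
P\nu(\lambda)=\int_{\cCp}\frac{\Ima\lambda}{|z-\overline\lambda|^2}\,d\nu(z),\qquad
g_\lambda(t)=\frac1{t-\overline\lambda}.
\]
A \emph{pair} $(\sigma,\tau)$ consists of a measure $\sigma$ on $\R$ with $P\sigma(i)<\infty$ and a measure $\tau$ on $\cCp$, such that $C(g\sigma)$ has vertical limits $\tau$-a.e.\ on $\R$ for each $g\in L^2(\sigma)$. Let $\cN(\sigma,\tau)$ be the best constant in
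\[
\|C(g\sigma)\|^2_{L^2(\tau)}\le \cN\,\|g\|^2_{L^2(\sigma)},\qquad g\in L^2(\sigma).
\]
Let $\cK(\sigma,\tau)$ be the best constant for the functions $g=g_\lambda$, $\lambda\in\Cp$, and let
\[
\cA(\sigma,\tau)=\sup_{\lambda\in\Cp}P\sigma(\lambda)P\tau(\lambda)
\]
be the Poisson $A_2$ constant. Note that $\cA$ does not increase if we restrict the measures or move the mass of $\tau$ vertically upwards.

Put $H_\sigma(z)=\int\big(\frac1{t-z}-\frac t{1+t^2}\big)d\sigma(t)$. Then $\Ima H_\sigma=P\sigma$ and
\begin{equation}\label{quot}
C(g_\lambda\sigma)(z)=\frac{H_\sigma(z)-\overline{H_\sigma(\lambda)}}{z-\overline\lambda},
\qquad \|g_\lambda\|^2_{L^2(\sigma)}=\frac{P\sigma(\lambda)}{\Ima\lambda}.
\end{equation}
The first numerator has imaginary part at least $P\sigma(\lambda)$. Hence
\begin{equation}\label{AKN}
\cA(\sigma,\tau)\le\cK(\sigma,\tau)\le\cN(\sigma,\tau).
\end{equation}

The \emph{Clark measure} $\sigma$ of $b$ is defined by
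\[
H(z):=i\,\frac{1+b(z)}{1-b(z)}=a+pz+H_\sigma(z),\qquad a\in\R,\quad p\ge0.
\]
A computation gives
\begin{equation}\label{kernel}
k^b_\lambda(z)=\frac{(1-b(z))(1-\overline{b(\lambda)})}{4\pi}\cdot
\frac{H(z)-\overline{H(\lambda)}}{z-\overline\lambda}.
\end{equation}
The last fraction equals $p+\langle g_\lambda,g_z\rangle_{L^2(\sigma)}$. Therefore
\[
V(c,g)=\frac{1-b}{2\sqrt\pi}\,\big(\sqrt p\,c+C(g\sigma)\big)
\]
is a coisometry of $\mathbb C\oplus L^2(\sigma)$ onto $\Hb$, and $V^*k^b_\lambda$ is a multiple of $(\sqrt p,g_\lambda)$. If $b$ is inner and $p=0$, then $g\mapsto V(0,g)$ is unitary \cite{Clark}. The following reduction is standard for inner functions \cite{NV,LSSUW}.

\begin{Lem}\label{red}
Let $\sigma$ be the Clark measure of $b$ and let $\tau=(4\pi)^{-1}|1-b|^2\mu$. Then
\[
\cA(\sigma,\tau)\le\cK(b,\mu),\qquad
\cN(\sigma,\tau)\le\cM(b,\mu)\le\cN(\sigma,\tau)+2\cK(b,\mu).
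\]
If $p=0$ and $b\ne1$ $\mu$-a.e., then $\cK(b,\mu)=\cK(\sigma,\tau)$.
\end{Lem}

\begin{proof}
Since the kernels have vertical limits $\mu$-a.e., so does $b$, and $(\sigma,\tau)$ is a pair. The inequality $\cN\le\cM$ and the last statement follow from the properties of $V$.

Let $K=\cK(b,\mu)<\infty$. By \eqref{kernel},
\begin{equation}\label{nk}
\frac{|k^b_\lambda(z)|^2}{\|k^b_\lambda\|_b^2}
=\frac{|1-b(z)|^2}{4\pi}\cdot\frac{|H(z)-\overline{H(\lambda)}|^2}{\Ima H(\lambda)}
\cdot\frac{\Ima\lambda}{|z-\overline\lambda|^2}.
\end{equation}
Thus $\Ima H(\lambda)\,P\tau(\lambda)\le K$. This gives $\cA\le K$. Letting $\lambda\to i\infty$, we also get $p\,\tau(\cCp)\le K$. So, off the set $Z=\{x\in\R:b(x)=1\}$, the $\mu$-integral of $|V(c,g)|^2$ is at most $(K+\cN)(|c|^2+\|g\|^2)$.

Since $1-b=2i/(H+i)$, formula \eqref{nk} also gives $P(\mu|_Z)\le\pi K\Ima H$. Hence $\mu|_Z\le\pi K\sigma$. The set $Z$ has zero length. By Poltoratski's theorem \cite{Pol}, $C(g\sigma)/(H+i)$ tends nontangentially to $g$ almost everywhere with respect to the singular part of $\sigma$. Thus $|V(c,g)|^2=|g|^2/\pi$ $\mu$-a.e.\ on $Z$, and $Z$ contributes at most $K\|g\|^2$.
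\end{proof}

For a nonempty closed set $E\subset\R$ we denote the union of the Stolz angles over $E$ by
\[
\Gamma(E)=\{x+iy:\ y\ge\dist(x,E)\}.
\]
By a \emph{binary tree} in a dyadic lattice we mean a complete binary tree of intervals of the lattice in which the two children of each vertex are disjoint subintervals of it, of arbitrary lengths.

\begin{Lem}\label{trees}
\begin{enumerate}
\item[(a)] If $J'\subset J_{v0}$ and $J''\subset J_{v1}$ are vertices of generation $|v|+8$ in a Cantor tree, then $\dist(J',J'')\ge128(|J'|+|J''|)$.
\item[(b)] $s(\Gamma(E))\le8s(E)+7$.
\item[(c)] If $Q(I)$ meets $F$ for all vertices $I$ of a binary tree in a dyadic lattice, then the tree has height at most $3s(F)+2$.
\item[(d)] If $s(F)=\infty$, there is a sequence of Cantor trees for $F$, of any prescribed heights, whose roots $U_j$ have pairwise disjoint triples $3U_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
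(a) We have $\dist(J_{v0},J_{v1})\ge|J_{v0}|+|J_{v1}|$. In particular, lengths are at least halved in each generation, and the claim follows.

(b) Take a tree of height $8n$ for $\Gamma(E)$. Select from it a tree of height $n$ whose siblings are separated as in (a). The triples of the selected intervals meet $E$, and they form a Cantor tree for $E$.

(c) Label the children of each vertex from left to right. Since $I_{00}$ is dyadic, its distance to the right endpoint of $I_0$ is at least $|I_{00}|\ge2|I_{000}|$. So the closure of $3I_{000}$ lies strictly to the left of this endpoint. Likewise, the closure of $3I_{111}$ lies strictly to the right of the left endpoint of $I_1$. Every three generations thus give one generation of a Cantor tree.

(d) Call $G\subset\R$ \emph{rich} if there are arbitrarily high trees with root $U$ such that $3U\subset G$. Let $G$ be rich, take such a tree of height $n+1$, and let $U',U''$ be the children of its root. Fix a point $x$ strictly between $3U'$ and $3U''$. In any tree, some child of the root has a triple which misses $x$, and this triple then misses $3U'$ or $3U''$. Hence one of the sets $G\setminus3U'$, $G\setminus3U''$ is rich. We start from $G=\R$ and iterate.
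\end{proof}

\section{Two weight inequalities for the Cauchy transform}

We begin with a form of the sparse domination of Lacey \cite{L} and Lerner \cite{Ler}. We give the proof because we need the estimate at every point of the half-plane.

\begin{Lem}\label{sparse}
Let $\eta$ be a finite complex measure carried by a half-open interval $I_0$. There is a family $\cS$ of dyadic subintervals of $I_0$ such that
\begin{equation}\label{pack}
\sum_{I\in\cS,\ I\subset R}|I|\lesssim|R|\qquad\text{for every interval }R,
\end{equation}
and
\[
|C\eta(z)|\lesssim\sum_{I\in\cS}\frac{|\eta|(3I)}{|I|}\,1_{Q(I)}(z),\qquad z\in Q(I_0)\cap\Cp .
\]
\end{Lem}

\begin{proof}
Put $F_I=C(1_{3I}\eta)$, $m_I=|\eta|(3I)/|I|$ and $T(I)=I\times[|I|/2,|I|)$. The \emph{successors} of $I$ are the maximal dyadic $J\subset I$ for which $m_J>Lm_I$ or $\sup_{T(J)}|F_I|>Lm_I$. The Hardy--Littlewood maximal function of a measure and the nontangential maximal function of its Cauchy transform satisfy weak $(1,1)$ estimates. So, for a large absolute constant $L$, the successors have total length at most $|I|/2$. Let $\cS$ consist of $I_0$, its successors, their successors, and so on. Then \eqref{pack} holds.

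If $z\in Q(I)\cap\Cp$ lies in the box of no successor, then $|F_I(z)|\le Lm_I$. Now let $z\in Q(J)$ for a successor $J$ with center $c$, and put $z'=c+i|J|$. We have $z'\in T(\widehat J)$, where $\widehat J$ is the dyadic parent of $J$. By maximality, $|F_I(z')|\le Lm_I$ and $|F_J(z')|\le m_J\le2Lm_I$. Also,
\begin{align*}
|(F_I-F_J)(z)-(F_I-F_J)(z')|
&\lesssim\int_{3I\setminus3J}\frac{|J|\,d|\eta|(t)}{|t-c|^2}\\
&\lesssim\sum_{J\subsetneq J'\subset I}\frac{|J|}{|J'|}\,m_{J'}\le Lm_I ,
\end{align*}
where $J'$ runs over dyadic intervals. Thus $|F_I(z)-F_J(z)|\lesssim m_I$. We iterate this estimate. The process stops because $\Ima z>0$.
\end{proof}

In the next lemma $\sigma$ and $\tau$ are any two measures on $\cCp$ with $P\sigma\cdot P\tau\le A$, so their roles may be exchanged. We put $\sigma_I=\sigma(Q(I))$ and $\tau_I=\tau(Q(I))$. Let $z_I$ be the midpoint of the top side of $Q(I)$. Taking $\lambda=z_I$ gives
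\begin{equation}\label{tail}
\sigma_I\int\frac{d\tau(z)}{|z-\overline{z_I}|^2}\lesssim A,\qquad
\sigma_I\tau_I\lesssim A|I|^2 .
\end{equation}
Part (a) below is an estimate of Hardy type. Part (b) is a sparse counterpart of an inequality for Haar coefficients from \cite{NTV}.

\begin{Lem}\label{dyadic}
Let $\cS$ be a finite family of dyadic subintervals of an interval $R$, and let $\Phi=\sum_{I\in\cS}\sigma_I|I|^{-1}1_{Q(I)}$.
\begin{enumerate}
\item[(a)] If $\cS$ is a chain, then $\|\Phi\|^2_{L^2(\tau)}\lesssim A\sigma_R$.
\item[(b)] If $\cS$ satisfies \eqref{pack}, then $\int\Phi\,d\tau\lesssim(A\sigma_R\tau_R)^{1/2}$.
\item[(c)] If $\cS$ satisfies \eqref{pack} and contains no binary tree of height $n$, then $\|\Phi\|^2_{L^2(\tau)}\lesssim nA\sigma_R$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $j\ge0$ consider the $I\in\cS$ with $2^{-j-1}\sigma_R<\sigma_I\le2^{-j}\sigma_R$, and let $J$ be the smallest of them. If $z\in Q(I)$ and $I\supset J$, then $|z-\overline{z_J}|\le3|I|$. So the corresponding part of $\Phi$ is $\lesssim\sigma_J/|z-\overline{z_J}|$. By \eqref{tail}, its norm is $\lesssim(2^{-j}A\sigma_R)^{1/2}$. Now sum over $j$.

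(b) For $j,k\in\mathbb Z$ consider the $I\in\cS$ with
\[
2^j\le\sigma_I/|I|<2^{j+1},\qquad 2^k\le\tau_I/|I|<2^{k+1}.
\]
By \eqref{tail}, they exist only if $2^{j+k}\lesssim A$. The maximal ones have disjoint boxes. So, by \eqref{pack}, the sum of the lengths of all of them is $\lesssim\min(2^{-j}\sigma_R,2^{-k}\tau_R)$. With $m=j+k$, we get
\[
\int\Phi\,d\tau=\sum_{I\in\cS}\frac{\sigma_I\tau_I}{|I|}
\lesssim\sum_{2^m\lesssim A}\ \sum_{k\in\mathbb Z}\min(2^k\sigma_R,2^{m-k}\tau_R).
\]
The inner sum is $\lesssim(2^m\sigma_R\tau_R)^{1/2}$, and (b) follows.

(c) Let the \emph{rank} of $I\in\cS$ be the largest height of a binary tree in $\cS$ with root $I$. The rank takes values in $\{0,\dots,n-1\}$ and is monotone under inclusion. An interval of rank $k$ cannot contain two disjoint intervals of rank $k$. Hence the intervals of rank $k$ form chains whose largest elements are pairwise disjoint. Let $\Phi_k$ be the corresponding part of $\Phi$. By (a),
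\[
\|\Phi_k\|^2_{L^2(\tau)}\lesssim A\sigma_R .
\]

Let $M$ run over the maximal members of $\cS$ of rank less than $k$. An interval of rank $k$ either contains $M$ or is disjoint from it. So $\Phi_k$ equals a constant $c_M$ on $Q(M)$. Applying (b) in each $M$, we obtain
\begin{align*}
\int\Phi_k\sum_{j<k}\Phi_j\,d\tau
&\lesssim\sum_Mc_M(A\sigma_M\tau_M)^{1/2}\\
&\le\Big(\sum_Mc_M^2\tau_M\Big)^{1/2}\Big(A\sum_M\sigma_M\Big)^{1/2}\\
&\le\|\Phi_k\|_{L^2(\tau)}(A\sigma_R)^{1/2}\lesssim A\sigma_R .
\end{align*}
It remains to expand $(\sum_k\Phi_k)^2$ and sum over $k$.
\end{proof}

We shall use the testing theorem for positive dyadic operators (\cite{NTV}, and \cite{LSU1} in any dimension). Let $\mathcal Q$ be a finite family of dyadic squares, let $a_Q\ge0$, and let $\sigma,\tau$ be locally finite measures in the plane. Suppose that
\begin{equation}\label{test}
\Big\|\sum_{Q\in\mathcal Q,\ Q\subset Q'}a_Q\,\sigma(Q)1_Q\Big\|^2_{L^2(\tau)}\le B\sigma(Q')
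\end{equation}
for all dyadic squares $Q'$, and that the same holds with $\sigma$ and $\tau$ exchanged. Then the operator $g\mapsto\sum_{Q\in\mathcal Q}a_Q\big(\int_Qg\,d\sigma\big)1_Q$ from $L^2(\sigma)$ to $L^2(\tau)$ has norm $\lesssim B^{1/2}$.

\begin{Thm}\label{tw}
Let $(\sigma,\tau)$ be a pair, with $\tau$ carried by a nonempty Borel set $F\subset\cCp$. Then
\[
\cN(\sigma,\tau)\lesssim(1+s(F))\,\cA(\sigma,\tau).
\]
\end{Thm}

\begin{proof}
We may assume that $\sigma\ne0$ and $A=\cA(\sigma,\tau)<\infty$. By Fatou's lemma, it suffices to treat the translates of $\tau$ by $i\varepsilon$. A box $Q(I)$ has positive measure for such a translate only if it meets $F$. By approximation, we may also assume that $\tau$ has compact support in $\Cp$ and that $g$ has compact support.

Apply Lemma \ref{sparse} to $\eta=g\sigma$, with $I_0$ so large that $\supp\tau\subset Q(I_0)$. Keep only the finitely many $I\in\cS$ with $\tau(Q(I))>0$. By the usual one-third trick, each $3I$ lies in an interval $I'$ of one of three fixed dyadic lattices, with $|I'|\lesssim|I|$. Each $I'$ arises from boundedly many $I$. Hence, $\tau$-a.e., $|C(g\sigma)|$ is dominated by three sums of the form
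\[
\sum_{I\in\cS'}\frac1{|I|}\Big(\int_I|g|\,d\sigma\Big)1_{Q(I)}.
\]
Here $\cS'$ is a finite family in one lattice, it satisfies \eqref{pack}, and all its boxes meet $F$. By Lemma \ref{trees}(c), it contains no binary tree of height $3s(F)+3$. Lemma \ref{dyadic}(c) now gives \eqref{test} and its dual, with $B\lesssim(1+s(F))A$.
\end{proof}

Next we show that a set of finite splitting number can be removed from the problem, whatever the two measures are. For a compact interval $J$ put $\cN_J=\cN(\sigma|_J,\tau|_{Q(J)})$.

\begin{Thm}\label{loc}
For every pair $(\sigma,\tau)$ and every nonempty closed set $E\subset\R$,
\[
\cN(\sigma,\tau)\lesssim(1+s(E))\,\cA(\sigma,\tau)+\sup\{\cN_J:\ \dist(J,E)\ge|J|\}.
\]
In particular, $\cN\lesssim(1+s(E))\cA$ if $\sigma$ is carried by $E$.
\end{Thm}

\begin{proof}
Let $d(x)=\dist(x,E)$. Partition $\R\setminus E$ into the maximal dyadic intervals $W$ with $\dist(W,E)\ge4|W|$, and let $W^*$ be the closure of $3W$. Then $4|W|\le d\le10|W|$ on $W$. Also, $\dist(W^*,E)\ge|W^*|$, and the intervals $W^*$ have bounded overlap.

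For $z=x+iy$ put $z^\sharp=z+id(x)\in\Gamma(E)$. If $x\in E$, then $z^\sharp=z$. Let $x\in W$. If $y\ge|W|$ or $t\notin W^*$, then $|t-z|\ge|W|$, and so
\[
\Big|\frac1{t-z}-\frac1{t-z^\sharp}\Big|=\frac{d(x)}{|t-z||t-z^\sharp|}
\lesssim\Ima\frac1{t-z^\sharp}.
\]
If $y<|W|$ and $t\in W^*$, then $|t-z^\sharp|^{-1}\lesssim\Ima\,(t-z^\sharp)^{-1}$. Consequently,
\[
|C(g\sigma)(z)|\lesssim|C(g\sigma)(z^\sharp)|+|C(|g|\sigma)(z^\sharp)|
+\sum_W1_{Q(W)}(z)\,|C(1_{W^*}g\sigma)(z)|.
\]
The image $\tau^\sharp$ of $\tau$ under $z\mapsto z^\sharp$ is carried by $\Gamma(E)$, and $\cA(\sigma,\tau^\sharp)\le\cA(\sigma,\tau)$. So the first two terms are controlled by Theorem \ref{tw} and Lemma \ref{trees}(b). The squared norm of the last term is at most
\[
\sum_W\cN_{W^*}\int_{W^*}|g|^2d\sigma\lesssim\sup_W\cN_{W^*}\,\|g\|^2_{L^2(\sigma)}.\qedhere
\]
\end{proof}

\begin{Cor}\label{rat}
Let $N\ge1$. Suppose that $\sigma$ is the sum of at most $N$ point masses and a measure $w\,dt$, where $w\ge0$ is a rational function of degree at most $2N$. Then $\cN(\sigma,\tau)\lesssim\log(N+1)\,\cA(\sigma,\tau)$ for every pair $(\sigma,\tau)$.
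\end{Cor}

\begin{proof}
If $w=0$, this follows at once from Theorem \ref{loc}. Otherwise let $E$ consist of $0$, the atoms, and the real parts of the zeros and poles of $w$. Then $\#E\le5N+1$, so it suffices to estimate $\cN_J$ when $\dist(J,E)\ge|J|$. On such an interval $|w'/w|\le4N/|J|$.

Apply Theorem \ref{loc} again, to $(\sigma|_J,\tau|_{Q(J)})$ and the $N+1$ points which divide $J$ into $N$ equal parts. We are left with the intervals $J'\subset J$ of length at most $|J|/N$. On each of them $w\asymp\kappa$ for some number $\kappa>0$. By \eqref{tail}, $\tau|_{Q(J')}$ is a Carleson measure for $H^2$ with constant $\lesssim\cA/\kappa$. Also, $\|C(g\sigma)\|^2_{H^2}\lesssim\kappa\|g\|^2_{L^2(\sigma)}$ for $g$ supported on $J'$. Thus $\cN_{J'}\lesssim\cA$.
\end{proof}

\section{Examples on Cantor trees}

We take a Cantor-type measure $\tau$ and put the atoms of $\sigma$ in its gaps. Pairs of this kind were used by Lacey, Sawyer and Uriarte-Tuero \cite{LSU2}, who placed the atoms at the zeros of $C\tau$ in order to obtain a bounded operator. We place them where $C\tau$ is large. The kernel test holds because the normalized functions $g_\lambda$ have uniformly summable coordinates.

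\begin{Prop}\label{ex}
Let $U$ be the root of a Cantor tree of height $16h$ for $F$, where $h\ge1$. There are a measure $\sigma$ consisting of $2^h-1$ atoms in $U$ and a measure $\tau$ consisting of $2^h$ atoms in $F\cap Q(U)$ such that
\[
\cK(\sigma,\tau)\lesssim1,\qquad\cN(\sigma,\tau)\ge h/4 .
\]
Moreover, $\sigma(\R)\le2|U|$, $\tau(\cCp)\le|U|$, and $\int|t-z|^{-1}d\sigma(t)\le2$ for $z\in\supp\tau$. If $F\subset\R$, then $\sigma$ is carried by $F$ as well.
\end{Prop}

\begin{proof}
\emph{Construction.} Put $U_\emptyset=U$. Suppose that $U_v$ has been chosen and $|v|<h$. Take two vertices eight generations below $U_v$, as in Lemma \ref{trees}(a). Choose a point $t_v$ in the first one, with $t_v\in F$ if $F\subset\R$, and call the second one $V_v$. In the same way take two vertices $U_{v0},U_{v1}$ eight generations below $V_v$. With $\ell_v=\dist(t_v,V_v)$ we have, for $i=0,1$,
\begin{equation}\label{geom}
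128|U_{vi}|\le128|V_v|\le\ell_v\le|U_v|,\qquad
\dist(U_{v0},U_{v1})\ge128|U_{vi}| .
\end{equation}
For $|v|=h$ choose $z_v\in F\cap Q(U_v)$. Put $\ell=\ell_\emptyset$, $m_v=2^{-|v|}\ell$, and
\[
\tau=\sum_{|v|=h}m_v\delta_{z_v},\qquad
\sigma=\sum_{|v|<h}\sigma_v\delta_{t_v},\qquad\sigma_v=\frac{\ell_v^2}{m_v}.
\]
Since $\ell_v\le128^{-|v|}\ell$, we have $\sum_v\sigma_v\le2\ell$ and $\sum_v\sigma_v/\ell_v\le2$. By \eqref{geom}, $|t_v-z|\ge\ell_v$ for all $z\in\supp\tau$. This proves the supplementary assertions.

\emph{The lower bound.} The Cauchy transform maps the standard orthonormal basis of $L^2(\sigma)$ to the functions $e_v(z)=\sqrt{\sigma_v}/(t_v-z)$. The part of $\tau$ outside $Q(V_v)$ lies over the siblings of $U_v$ and of its ancestors. The sibling of the $j$-th ancestor, $j\ge0$, carries mass $2^jm_v$. By \eqref{geom}, its distance from $t_v$ is at least $128^{j+1}\ell_v$. Hence
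\[
\int_{\cCp\setminus Q(V_v)}\frac{d\tau(z)}{|t_v-z|}\le\frac{m_v}{126\,\ell_v}.
\]
The box $Q(V_v)$ has mass $m_v$. On it, $(t_v-z)^{-1}$ differs from one of the constants $\pm1/\ell_v$ by at most $1/(64\ell_v)$. Therefore
\begin{equation}\label{ev}
\|e_v\|^2_{L^2(\tau)}\le2,\qquad\Big|\int e_v\,d\tau\Big|^2\ge\frac{m_v}4 .
\end{equation}
Applying the adjoint operator to the function $1$, we get $\ell\,\cN\ge\sum_{|v|<h}m_v/4=h\ell/4$.

\emph{The kernel test.} Fix $\lambda\in\Cp$. The coordinates of $g_\lambda$ have moduli
\[
\alpha_v=m_v^{-1/2}\,\frac{\ell_v}{|t_v-\lambda|}.
\]
By \eqref{ev} and the triangle inequality, it is enough to prove that
\begin{equation}\label{l1}
\sum_v\alpha_v\lesssim\max_v\alpha_v .
\end{equation}

Call $v$ \emph{near} if $|\lambda-t_v|\le2\ell_v$, and \emph{far} otherwise. Let $u$ be a proper descendant of a far word $w$. Since $|t_u-t_w|\le\frac{129}{128}\ell_w$, we have $|\lambda-t_u|\ge|\lambda-t_w|/3$. Hence $\alpha_u\le3(\sqrt2/128)^{|u|-|w|}\alpha_w$. So $w$ and all its descendants contribute at most $2\alpha_w\le m_w^{-1/2}$ to the sum. If the empty word is far, this proves \eqref{l1}.

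By \eqref{geom}, two siblings cannot both be near. If $vi$ is near, then $|\lambda-t_{vi}|\le\ell_v/64$, so $\ell_v/2\le|\lambda-t_v|\le2\ell_v$. Thus $v$ is near and $\alpha_v\le2m_v^{-1/2}$. It follows that the near words are exactly the initial segments of a single word $u$. Every other word is a far child of a near word, or descends from such a child. Therefore
\[
\sum_v\alpha_v\lesssim\alpha_u+\sum_{v\text{ near}}m_v^{-1/2}
\lesssim\alpha_u+m_u^{-1/2}\le3\alpha_u ,
\]
which is \eqref{l1}.
\end{proof}

We now combine such examples and pass to inner functions.

\begin{Prop}\label{glue}
Consider a finite or infinite sequence of Cantor trees for $F$, of heights $16h_j$, whose roots $U_j$ have pairwise disjoint triples. Let $(\sigma_j,\tau_j)$ be given by Proposition \ref{ex}. Put $\sigma=\sum_j\sigma_j$, $H=H_\sigma$, and
\[
\Theta=\frac{H-i}{H+i},\qquad\mu_j=\frac{4\pi\,\tau_j}{|1-\Theta|^2},\qquad S=e^{iH/20}.
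\]
\begin{enumerate}
\item[(a)] $\Theta$ is inner with Clark measure $\sigma$. We have $\cK(\Theta,\mu_j)=\cK(\sigma,\tau_j)\lesssim1$ and $\cM(\Theta,\mu_j)\ge\cN(\sigma,\tau_j)\ge h_j/4$.
\item[(b)] $S$ is a singular inner function whose measure is a multiple of $\sigma$. If $F\subset\R$, then $\cK(S,\tau_j)\lesssim1$ and $\cM(S,\tau_j)\gtrsim h_j$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $k\ne j$ we have $\dist(U_k,U_j)\ge|U_k|+|U_j|$. So, for $z\in Q(U_j)$,
\begin{equation}\label{far}
\int\frac{d(\sigma-\sigma_j)(t)}{|t-z|^2}
\le8\sum_{k\ne j}\int_{U_k}\frac{dt}{|t-\Rea z|^2}\le\frac{16}{|U_j|}.
\end{equation}
In particular, $P\sigma(i)<\infty$. The atoms of $\tau_j$ lie outside $\supp\sigma$, so $\Theta$, $S$ and the elements of their model spaces are analytic there. By \eqref{far} and the Cauchy--Schwarz inequality, $\cN(\sigma-\sigma_j,\tau_j)\le16$. Hence $\cK(\sigma,\tau_j)\lesssim1$, and (a) follows from Lemma \ref{red}.

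We turn to (b). Suppose that $P\sigma(\lambda)\le1$. Then $\|k^S_\lambda\|^2\asymp\|g_\lambda\|^2_{L^2(\sigma)}$. Since $|1-e^{i\zeta}|\le|\zeta|$ for $\Ima\zeta\ge0$, formula \eqref{quot} gives $|k^S_\lambda|\lesssim|C(g_\lambda\sigma)|$. So the kernel test at $\lambda$ follows from (a). If $P\sigma(\lambda)>1$, then $1-|S(\lambda)|\gtrsim1$, and by \eqref{AKN},
\[
\frac{\|k^S_\lambda\|^2_{L^2(\tau_j)}}{\|k^S_\lambda\|^2}\lesssim P\tau_j(\lambda)\le\cA(\sigma,\tau_j)\lesssim1 .
\]

The numbers $\cN(\sigma,\tau_j)$ and $\cM(S,\tau_j)$ are the norms of the operators on $L^2(\tau_j)$ with the kernels
\[
L(x,x')=\frac{H(x)-H(x')}{x-x'},\qquad
k^S_{x'}(x)=\frac{L(x,x')}{40\pi}\,\theta\Big(\frac{H(x)-H(x')}{20}\Big),
\]
where $\theta(u)=(e^{iu}-1)/(iu)$ and the diagonal values are defined by continuity. On $\supp\tau_j$ the function $H$ is real. By Proposition \ref{ex} and \eqref{far}, its oscillation there is at most $4+16=20$.

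Fix $\psi\in C_c^\infty(\R)$ with $\psi=1/\theta$ on $[-1,1]$, and write $\psi(u)=\int\widehat\psi(\xi)e^{i\xi u}d\xi$. Then
\[
L(x,x')=40\pi\int\widehat\psi(\xi)\,e^{i\xi H(x)/20}\,k^S_{x'}(x)\,e^{-i\xi H(x')/20}\,d\xi .
\]
Hence $h_j/4\le\cN(\sigma,\tau_j)\le40\pi\|\widehat\psi\|_1\,\cM(S,\tau_j)$.
\end{proof}

\section{Carleson-type embedding theorems}

We first restrict the support of the measure.

\begin{Thm}\label{T1}
For a nonempty Borel set $F\subset\cCp$ the following are equivalent:
\begin{enumerate}
\item[(a)] $s(F)<\infty$;
\item[(b)] \eqref{rkt} holds for every $b$ and every $\mu$ carried by $F$;
\item[(c)] \eqref{rkt} holds for every inner $b$ and every $\mu$ carried by $F$;
\item[(d)] $\cA(\sigma,\tau)<\infty$ implies $\cN(\sigma,\tau)<\infty$ for every pair with $\tau$ carried by $F$.
\end{enumerate}
The supremum of $\cM(b,\mu)/\cK(b,\mu)$ over the class in {\rm(b)}, or in {\rm(c)}, is comparable to $1+s(F)$.
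\end{Thm}

\begin{proof}
Lemma \ref{red} and Theorem \ref{tw} give $\cM\lesssim(1+s(F))\cK$. They also show that (a) implies the other statements. Proposition \ref{glue}(a), applied to a single tree, gives a ratio $\gtrsim h$ whenever $16h\le s(F)$. Since the ratio is always at least $1$, the last assertion follows.

Let $s(F)=\infty$. By Lemma \ref{trees}(d), we may apply Proposition \ref{glue} with $h_j=4^j$, $j\ge1$. For $\mu=\sum_j2^{-j}\mu_j$ we get $\cK(\Theta,\mu)\lesssim1$, while $\cM(\Theta,\mu)\ge2^{j-2}$ for all $j$. So (b) and (c) fail. By \eqref{AKN}, the pair $(\sigma,\sum_j2^{-j}\tau_j)$ violates (d).
\end{proof}

Now we restrict $b$ and allow all measures on $\cCp$.

\begin{Thm}\label{T2}
Let $E\subset\R$ be closed and nonempty. Let $\mathcal B$ be any one of the following classes:
\begin{enumerate}
\item[(i)] all $b$ whose Clark measure is carried by $E$;
\item[(ii)] all singular inner functions whose singular measure is carried by $E$;
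\item[(iii)] all inner functions with zeros in $\Gamma(E)$ and singular measure carried by $E$.
\end{enumerate}
Then \eqref{rkt} holds for all $b\in\mathcal B$ and all $\mu$ if and only if $s(E)<\infty$. Moreover,
\[
\sup_{b\in\mathcal B}\ \sup_\mu\ \frac{\cM(b,\mu)}{\cK(b,\mu)}\asymp1+s(E).
\]
\end{Thm}

\begin{proof}
The lower bounds and the counterexamples come from Proposition \ref{glue} with $F=E$, exactly as in the previous proof. We use $\Theta$ for (i), and $S$ for (ii) and (iii). The upper bound for (i) follows from Lemma \ref{red} and Theorem \ref{loc}.

It remains to prove the upper bound for (iii). Let $\sigma,\tau$ be as in Lemma \ref{red}, and let $A=\cA(\sigma,\tau)<\infty$. By Theorem \ref{loc}, we need only show that $\cN_J\lesssim A$ when $\dist(J,E)\ge|J|$. On $J$ we can write $b=e^{i\varphi}$, where
\[
\varphi'(x)=a_0+\sum_r\frac{2\Ima z_r}{|x-z_r|^2}+\int_E\frac{d\nu(t)}{(x-t)^2}.
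\]
Here $a_0\ge0$, the $z_r$ are the zeros of $b$, and $\nu$ is its suitably normalized singular measure. For $x\in J$ and $\zeta\in\Gamma(E)$ we have $|x-\zeta|\ge\dist(x,E)/\sqrt2\ge|J|/2$. So $\varphi'\asymp1/\delta$ on $J$ for some $\delta>0$.

Since $H=-\cot(\varphi/2)$ on $J$, the measure $\sigma|_J$ consists of atoms of mass $2/\varphi'\asymp\delta$. Consecutive atoms are at distance $\asymp\delta$. Thus, for an absolute constant $C_1$, we have $\sigma(I)\asymp|I|$ for all intervals $I\subset J$ with $|I|\ge C_1\delta$. If $|J|<C_1\delta$, there are boundedly many atoms, and Corollary \ref{rat} applies.

Let $|J|\ge C_1\delta$. The translate of $\sigma|_J$ by $i\delta/2$ is a Carleson measure for $H^2$ with constant $\lesssim1$. By \eqref{tail}, the same translate of $\tau|_{Q(J)}$ is a Carleson measure with constant $\lesssim A$. Composing one embedding with the adjoint of the other, we get, for $g$ supported on $J$,
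\[
\int_{Q(J)}|C(g\sigma)(z+i\delta)|^2d\tau(z)\lesssim A\|g\|^2_{L^2(\sigma)} .
\]
Finally, comparing the kernels at $z$ and $z+i\delta$ gives
\[
|C(g\sigma)(z)-C(g\sigma)(z+i\delta)|
\le2\,|C(|g|\sigma)(z+i\delta)|+\sum_{|t-z|<\delta}\frac{|g(t)|\,\sigma\{t\}}{|t-z|}.
\]
The last sum has boundedly many nonzero terms. Letting $\lambda\to t$ vertically in the definition of $A$, we see that $\sigma\{t\}\int|t-z|^{-2}d\tau(z)\le A$. So this sum also has squared norm $\lesssim A\|g\|^2$.
\end{proof}

\begin{remark}
The same proofs show that the Poisson $A_2$ condition characterizes the two weight inequality for all pairs with $\sigma$ carried by $E$ if and only if $s(E)<\infty$. For real nodes, this identifies how far the sparseness assumption of \cite{BMS} can be relaxed if that condition is to remain sufficient.
\end{remark}

In the next theorem there is no condition on the supports. The set $E$ is produced by the embedding operator itself.

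\begin{Thm}\label{T3}
Let $N\ge1$, let $b$ be arbitrary, and let $\mu$ be a measure on $\cCp$.
\begin{enumerate}
\item[(a)] If $\|f\|^2_{L^2(\mu)}\le D\|f\|_b^2$ on a closed subspace $X\subset\Hb$ of codimension at most $N$, then
\[
\cM(b,\mu)\lesssim D+\cK(b,\mu)\log(N+1).
\]
\item[(b)] If $b$ is rational of degree at most $N$, or if $\mu$ consists of at most $N$ atoms, then $\cM(b,\mu)\lesssim\cK(b,\mu)\log(N+1)$.
\item[(c)] For $N\ge2$ there are a Blaschke product $B$ of degree less than $N$ and a measure $\mu$ consisting of at most $N$ atoms such that $\cK(B,\mu)=1$ and $\cM(B,\mu)\gtrsim\log N$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) We may assume that $\cK(b,\mu)<\infty$. The linear span of the kernels is dense, so it contains a finite-dimensional complement of $X$. Hence $\cM(b,\mu)<\infty$.

Let $\sigma,\tau$ be as in Lemma \ref{red}. Then $Tg=C(g\sigma)$ is a bounded operator from $L^2(\sigma)$ to $L^2(\tau)$, and we may suppose that $T\ne0$. On the subspace $\{g:V(0,g)\in X\}$ its norm is at most $\sqrt D$. Therefore $T=T_0+T_1$, where $\|T_0\|\le\sqrt D$ and the trace norm of $T_1$ is at most $N\|T\|$.

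Fix $\varepsilon\in(0,1)$. Call a compact interval $J$ \emph{heavy} if $\cN_J^{1/2}>\sqrt D+\varepsilon\|T\|$. Let $J_1,\dots,J_m$ be disjoint heavy intervals. There are unit vectors $g_k$ supported on $J_k$ and $h_k$ supported on $Q(J_k)$ such that $|\langle Tg_k,h_k\rangle|>\sqrt D+\varepsilon\|T\|$. Both systems are orthonormal, so
\[
m\varepsilon\|T\|\le\sum_{k=1}^m|\langle T_1g_k,h_k\rangle|\le N\|T\| .
\]
Thus $m\le m_0:=\lfloor N/\varepsilon\rfloor$.

It follows that any finite family of heavy intervals can be pierced by $m_0$ points: take the leftmost right endpoint, discard the intervals which contain it, and repeat. By compactness of $[-\infty,\infty]^{m_0}$, there is a nonempty set $E\subset\R$ of at most $m_0$ points which meets every heavy interval. Theorem \ref{loc} now gives, with an absolute constant $C_0\ge1$,
\[
\|T\|^2\le C_0\Big(\big(1+\log_2(N/\varepsilon)\big)\cA(\sigma,\tau)+2D+2\varepsilon^2\|T\|^2\Big).
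\]
Choose $\varepsilon^2=1/(4C_0)$, absorb the last term, and apply Lemma \ref{red}.

(b) If $b$ is rational of degree at most $N$, then so is $H$. The Clark measure consists of $\pi^{-1}\Ima H\,dt$ and of atoms at the real poles of $H$. So Corollary \ref{rat} and Lemma \ref{red} apply.

If $\mu$ consists of at most $N$ atoms, we use (a) with $D=0$, taking for $X$ the functions which vanish at the atoms. This subspace is closed, because evaluation at a real atom is bounded by the Banach--Steinhaus theorem.

(c) Apply Proposition \ref{glue}(a) to a single tree, with $F=\R$ and $h=\lfloor\log_2N\rfloor$, and normalize the measure. The function $\Theta$ is a Blaschke product of degree $2^h-1$.
\end{proof}

\begin{remark}
By (a), if the ratio $n=\cM/\cK$ is large and finite, then the embedding operator has exponentially many (in $n$) approximation numbers comparable to its norm. Part (a) also gives an explicit bound. Let $\mu$ be a nonzero measure on $\Cp$ with $\mathcal T=\int\|k^b_z\|_b^2\,d\mu(z)<\infty$. Then $\mathcal T$ is the squared Hilbert--Schmidt norm of the embedding. So we may take $N=\lceil\mathcal T/\cK\rceil$ and $D=\cK$, which yields
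\[
\cK\le\cM\lesssim\cK\log(2+\mathcal T/\cK).
\]
\end{remark}

For a single function $b$, the supports do not decide the matter. The thesis holds for $b(z)=e^{2\pi iz}$, although its Clark measure has support $\mathbb Z$. By Theorem \ref{T2}, it fails for some other Clark measure carried by $\mathbb Z$.

\begin{question}\label{Q}
For which individual functions $b$ does \eqref{rkt} hold for every $\mu$?
\end{question}

\section{Toeplitz products and bases of reproducing kernels}

For $f,g\in H^2$, the Toeplitz product acts on $H^2$ by $T_fT_{\overline g}\,u=(2\pi i)^{-1}f\,C(\overline gu\,dt)$. Sarason \cite{Sar2} conjectured that it is bounded as soon as
\[
[f,g]=\sup_{\lambda\in\Cp}P(|f|^2dt)(\lambda)\,P(|g|^2dt)(\lambda)
\]
is finite. Nazarov \cite{Naz} showed that this is false. For rational symbols we can give the exact order of the loss.

\begin{Thm}
Let $f,g\in H^2$, where $g$ is rational of degree at most $N$, $N\ge2$. Then
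\[
\|T_fT_{\overline g}\|^2\lesssim[f,g]\,\log N .
\]
The factor $\log N$ is sharp, even if $f$ is also rational of degree at most $N$.
\end{Thm}

\begin{proof}
For $u\in L^2\ominus H^2$ we have $C(\overline gu\,dt)=0$ in $\Cp$. Hence
\[
4\pi^2\|T_fT_{\overline g}\|^2=\cN(|g|^2dt,|f|^2dt),
\]
and Corollary \ref{rat} gives the estimate.

For the sharpness, take $\sigma,\tau$ from Proposition \ref{ex} with $F=\R$ and $h=\lfloor\log_2N\rfloor$. Put $\sigma_\varepsilon=\pi^{-1}P\sigma(t+i\varepsilon)\,dt$, and define $\tau_\varepsilon$ likewise. By the Fej\'er--Riesz theorem, $\sigma_\varepsilon=|g|^2dt$ and $\tau_\varepsilon=|f|^2dt$ for some rational $f,g\in H^2$ of degree at most $N$. Since $P\sigma_\varepsilon(\lambda)=P\sigma(\lambda+i\varepsilon)$, and similarly for $\tau$, we have $[f,g]\le\cA(\sigma,\tau)\lesssim1$.

Let $\phi\in C_c(\R)$ vanish near $\supp\tau$. As $\varepsilon\to0$, we have $C(\phi\sigma_\varepsilon)\to C(\phi\sigma)$ uniformly near $\supp\tau$, and $\|\phi\|_{L^2(\sigma_\varepsilon)}\to\|\phi\|_{L^2(\sigma)}$. Hence $\liminf_{\varepsilon\to0}\cN(\sigma_\varepsilon,\tau_\varepsilon)\ge\cN(\sigma,\tau)\ge h/4$.
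\end{proof}

We finish with Riesz bases. The criterion of Hru\v s\v c\"ev, Nikolski and Pavlov \cite{HNP} assumes that $\sup_j|\Theta(\lambda_j)|<1$. Belov, Mengestie and Seip \cite{BMS} observed that, without this assumption, the basis property amounts to two weighted inequalities for the Cauchy transform. We combine their observation with Section 3.

Let $\Theta$ be an inner function with Clark measure $\sigma$ and with $p=0$. Let $\Lambda=(\lambda_j)_{j\ge1}\subset\Cp$, and suppose that $(k^\Theta_{\lambda_j})$ is complete and minimal in $K_\Theta$. Choose a nonzero $h\in L^2(\sigma)$ orthogonal to $g_{\lambda_j}$ for all $j\ge2$. Put $\gamma(t)=(t-\lambda_1)h(t)$, and let $G(z)=(z-\lambda_1)C(h\sigma)(z)$ be the generating function. With $n_j=\|g_{\lambda_j}\|_{L^2(\sigma)}$, define
\[
\tau=\sum_j\frac{\delta_{\lambda_j}}{n_j^2},\qquad
\sigma_*=|\gamma|^2\sigma,\qquad
\tau_*=\sum_j\frac{n_j^2\,\delta_{\lambda_j}}{|G'(\lambda_j)|^2}.
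\]

\begin{Thm}
Suppose that $s(\supp\sigma)<\infty$ or $s(\Lambda)<\infty$. Then the normalized kernels $k^\Theta_{\lambda_j}/\|k^\Theta_{\lambda_j}\|$ form a Riesz basis of $K_\Theta$ if and only if
\[
\sup_{z\in\Cp}\big(P\sigma(z)\,P\tau(z)+P\sigma_*(z)\,P\tau_*(z)\big)<\infty .
\]
\end{Thm}

\begin{proof}
Up to unimodular factors, the system is unitarily equivalent to $(g_{\lambda_j}/n_j)$ in $L^2(\sigma)$. Let $h_j=\gamma/(t-\lambda_j)\in L^2(\sigma)$. Since $C(h\sigma)(\lambda_j)=0$ for $j\ge2$, the resolvent identity gives $C(h_j\sigma)(z)=G(z)/(z-\lambda_j)$ for all $j$. So $\langle h_j,g_{\lambda_k}\rangle=\delta_{jk}G'(\lambda_j)$. By completeness, $G'(\lambda_j)\ne0$, and the biorthogonal system is $(n_jh_j/G'(\lambda_j))$.

A complete system is a Riesz basis exactly when both it and its biorthogonal system are Bessel. For $(g_{\lambda_j}/n_j)$ the Bessel property means that $\cN(\sigma,\tau)<\infty$. For $u\in L^2(\sigma)$ we have $\langle h_j,u\rangle=C(\phi\sigma_*)(\lambda_j)$, where $\phi=\overline{u/\gamma}$. The map $u\mapsto\phi$ takes the unit ball of $L^2(\sigma)$ onto that of $L^2(\sigma_*)$. So the biorthogonal system is Bessel if and only if $\cN(\sigma_*,\tau_*)<\infty$.

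By \eqref{AKN} and Theorems \ref{tw} and \ref{loc}, for each of the two pairs $\cN$ is finite if and only if $\cA$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} A. Baranov, E. Fricain, J. Mashreghi, \emph{Weighted norm inequalities for de Branges--Rovnyak spaces and their applications}, Amer. J. Math. 132 (2010), 125--155.

\bibitem{Bat} M. Bateman, \emph{Kakeya sets and directional maximal operators in the plane}, Duke Math. J. 147 (2009), 55--77.

\bibitem{BMS} Yu. Belov, T. Y. Mengestie, K. Seip, \emph{Discrete Hilbert transforms on sparse sequences}, Proc. London Math. Soc. 103 (2011), 73--105.

\bibitem{CFS} G. Chac\'on, E. Fricain, M. Shabankhah, \emph{Carleson measures and reproducing kernel thesis in Dirichlet-type spaces}, arXiv:1009.1801.

\bibitem{Clark} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Anal. Math. 25 (1972), 169--191.

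\bibitem{Cohn} W. S. Cohn, \emph{Carleson measures for functions orthogonal to invariant subspaces}, Pacific J. Math. 103 (1982), 347--364.

\bibitem{HNP} S. V. Hru\v s\v c\"ev, N. K. Nikolski, B. S. Pavlov, \emph{Unconditional bases of exponentials and of reproducing kernels}, Lecture Notes in Math. 864, Springer, 1981, 214--335.

\bibitem{Hyt} T. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, arXiv:1312.0843.

\bibitem{KLP} E. Kroc, J. Lee, M. Pramanik, \emph{Directional maximal operators in the plane}, arXiv:2608.23871.

\bibitem{KP} E. Kroc, M. Pramanik, \emph{Lacunarity, Kakeya-type sets and directional maximal operators}, arXiv:1404.6241.

\bibitem{L2} M. Lacey, \emph{Two weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. 163 (2014), 2821--2840.

\bibitem{L} M. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

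\bibitem{LSSU} M. Lacey, E. Sawyer, C.-Y. Shen, I. Uriarte-Tuero, \emph{Two weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. 163 (2014), 2795--2820.

\bibitem{LSSUW} M. Lacey, E. Sawyer, C.-Y. Shen, I. Uriarte-Tuero, B. Wick, \emph{Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\mathbb C_+$}, arXiv:1310.4820.

\bibitem{LSU1} M. Lacey, E. Sawyer, I. Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{LSU2} M. Lacey, E. Sawyer, I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, arXiv:1001.4043.

\bibitem{Ler} A. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016), 341--349.

\bibitem{Naz} F. Nazarov, \emph{A counterexample to Sarason's conjecture}, preprint, 1997.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999), 909--928.

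\bibitem{NV} F. Nazarov, A. Volberg, \emph{The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. 87 (2002), 385--414.

\bibitem{Pol} A. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, St. Petersburg Math. J. 5 (1994), 389--406.

\bibitem{Sar} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

\bibitem{Sar2} D. Sarason, \emph{Products of Toeplitz operators}, in: Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. 1573, Springer, 1994, 318--319.

\bibitem{VT} A. Volberg, S. Treil, \emph{Embedding theorems for invariant subspaces of the inverse shift operator}, Zap. Nauchn. Sem. LOMI 149 (1986), 38--51.

\end{thebibliography}

\end{document}
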